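\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}.}
\newcommand{\gap}{\par\vspace{12pt}}

\title{On the Uniqueness of Concave Solutions to the Hamilton-Jacobi-Bellman Equation in Stochastic Multisector Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hosoya (2022) gave conditions under which the value function of the deterministic one-sector growth model is the only concave increasing solution to the Hamilton-Jacobi-Bellman equation, and asked what happens in richer models with stochastic shocks. We answer this question for models with any number of capital goods and finite-state Markov shocks. The direct analogue of his theorem is false with two goods. Among concave increasing functions that satisfy the state-constraint boundary condition, the value function is the unique solution if and only if expected capital cannot grow as fast as the discount rate. Under an Inada condition on the faces of the orthant and a productivity condition at the origin, concavity itself forces this boundary condition, so that neither a boundary condition nor a growth condition has to be imposed. With one good, uniqueness is equivalent to two inequalities for Perron roots. We also prove the existence of optimal plans, and show that it can fail in the critical case although the value function is a classical solution.
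\end{abstract}

\section{Introduction}
In continuous-time macroeconomics, one often finds a concave increasing solution to the Hamilton-Jacobi-Bellman equation (HJB equation) and takes it to be the value function. Hosoya (2022) showed that this step can fail in the Ramsey-Cass-Koopmans model, and justified it under two conditions on the utility function $u$, the technology $f$, and the discount rate $\rho$:
\begin{enumerate}[(i)]
\item $u'$ is a decreasing bijection of $]0,\infty[$;
\item $f$ has a slope larger than $\rho$ at one point, and a slope in $]0,\rho[$ at another.
\end{enumerate}
Under these conditions, his Theorem 2 constructs an optimal path whenever the value function is a classical solution. His Theorem 3 states that, if continuous optimal paths exist, then the value function is the only concave increasing classical solution. The latter result requires no boundary condition and no growth condition. He left open under what conditions it holds in more complex models, in particular in those with stochastic shocks.

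The closest later results are those of Hosoya (2023, 2024). They allow utility to depend on capital and accumulation to be nonlinear in consumption, which we do not. Under a CRRA upper bound on utility and further conditions, they give an optimal path, and uniqueness among concave increasing functions satisfying a growth condition. Both papers treat deterministic models with one capital good. Huang and Khalili (2018) studied the one-sector model with Brownian noise, where the equation is of second order. Calvia et al. (2023) proved that the value function of a deterministic linear growth model on a network is a classical solution. Akao et al. (2019) proved an existence theorem for a nonconcave one-sector model. In convex control theory, uniqueness among convex solutions to stationary equations was studied by Goebel (2005).

The purpose of this paper is to extend Theorems 2 and 3 of Hosoya (2022) to economies with $n$ goods whose technology is driven by a finite Markov chain. The HJB equation is then a system of first-order partial differential equations on an orthant. We first show that the obvious extension is false: with two goods, the analogues of (i) and (ii) do not give uniqueness (Proposition 1).

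A false solution can attach value to capital either at infinity or on the boundary of the orthant, and we treat these two causes separately. Let $r$ be the growth rate of expected capital when nothing is consumed. Among concave increasing functions satisfying the state-constraint boundary condition of Soner (1986a, b), the value function is the unique solution if and only if $r<\rho$. If $r\ge\rho$, then there is either no such solution or a continuum of them (Theorem 1). An optimal plan exists if $r<\rho$. With one good and bounded depreciation rates, it also exists if $r>\rho$ and the value is finite (Theorem 2).

Our main result removes the boundary condition (Theorem 3). Suppose that marginal products are infinite on the boundary away from the origin, and that the economy is productive near the origin, in a sense measured by a Perron root. Then every concave increasing solution satisfies Soner's condition automatically.\footnote{Alvarez et al. (1997) derived the convexity of solutions from the state-constraint condition. Our implication runs in the opposite direction.} With one good, the first requirement is empty and the second is necessary, and we obtain the exact stochastic counterpart of (ii).

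Finally, the implication from the HJB equation to the existence of an optimal plan can fail when $r=\rho$, even under (i). For the deterministic one-sector model, we give an integral test that determines when it fails (Theorem 4 and Proposition 2).

Section 2 introduces the model and the counterexample, and Section 3 explains the two causes of nonuniqueness. Section 4 states the theorems, and Section 5 concludes. The proofs of the theorems are in the appendix.

\section{Example}
For $x\in\R^n$, let $x^l$ be the $l$-th coordinate, $|x|=\sum_l|x^l|$, and $\|x\|$ the Euclidean norm. We write $x\gg0$ if $x\in\R^n_{++}$, and $\one=(1,\dots,1)$. A function $G$ is {\bf increasing} if $G(x+d)>G(x)$ whenever $0\ne d\ge0$. For a concave function $G$, $\partial G(x)$ is the set of its supergradients at $x$, which is empty if $G(x)=-\infty$.

Let $z(t)$ be a Markov chain on $S=\{1,\dots,N\}$ with an irreducible generator $Q=(q_{ij})$, and put $q_i=-q_{ii}$. We realize the chain on its canonical path space with its natural filtration, and write $E_i$ for the expectation given $z(0)=i$. The case $N=1$ is deterministic. Our problem is
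\begin{align}
\max~~~~~&J=E_i\int_0^\infty e^{-\rho t}u(c(t))dt\nonumber\\
\mbox{subject to }~&k(t)\in\R^n_+,\ c(t)\in\R^n_+,\label{P}\\
&\dot k(t)=f_{z(t)}(k(t))-c(t),\ k(0)=k.\nonumber
\end{align}
A {\bf plan} from $(k,i)$ is a pair of progressively measurable processes such that, almost surely, $k(t)$ is locally absolutely continuous, $c(t)$ is locally integrable, and the constraints hold for almost all $t$. It is {\bf admissible} if $J$ is defined in $[-\infty,\infty]$. For $k\gg0$, the value $\bar V_i(k)$ is the supremum of $J$ over admissible plans, and a plan is {\bf optimal} if $J=\bar V_i(k)\in\R$. We call $\bar V$ {\bf finite} if it is real-valued for all $k\gg0$ and all $i$.

Define
\[u^*(p)=\sup_{c\ge0}\{u(c)-p\cdot c\},\qquad H_i(k,p)=p\cdot f_i(k)+u^*(p),\]
\[\LL_iV(k)=(\rho+q_i)V_i(k)-\sum_{j\ne i}q_{ij}V_j(k),\]
where terms with $q_{ij}=0$ are always omitted. The HJB equation is
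\begin{equation}\label{HJB}
H_i(k,\nabla V_i(k))=\LL_iV(k)\qquad(k\gg0,\ i\in S).
\end{equation}
A {\bf classical solution} is a continuously differentiable $V=(V_i)$ that satisfies (\ref{HJB}). A concave real-valued $V$ is a {\bf viscosity solution} if $H_i(k,p)=\LL_iV(k)$ for all $k\gg0$, $i\in S$, and $p\in\partial V_i(k)$.\footnote{This agrees with the usual definition. See subsection A.1.}

When $N=1$, the natural analogue of (ii) is that $f(k_1)\gg\rho k_1$ and $f(k_2)\ll\rho k_2$ for some $k_1,k_2\gg0$.

\head{Proposition 1} Let $n=2$, $N=1$, $\rho=1$, $u(x,y)=\log x+\log y$, and $f(x,y)=(\sqrt{x+y},\sqrt{x+y})$. Then, the above analogue of (ii) holds, and $\bar V$ is a concave increasing classical solution to (\ref{HJB}). However, there is another such solution.

\head{Proof} Take $k_1=(1,1)$ and $k_2=(8,8)$. By (\ref{RB}) and Theorem 1 below, $\bar V$ is a concave increasing classical solution. Moreover, $H(k,p)\ge\bar V(k)$ for every strictly positive supergradient $p$ at a boundary point $k$.

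Let $v$ be the value function of the one-sector model with technology $2\sqrt{k}$ and utility $2\log(c/2)$. By the same theorem, $v$ is concave and increasing, and $v=2\sqrt{k}\,v'-2\log v'-2$. Hence, $V(x,y)=v(x+y)$ is a concave increasing classical solution to (\ref{HJB}).

Because $2\sqrt k\le k+1$, every one-sector plan satisfies $\int_0^\infty e^{-t}c\,dt\le k+1$. Jensen's inequality gives $v(k)\le2\log((k+1)/2)$, and thus $\sqrt y\,v'(y)<1$ for some $y>0$. For $s\ge0$, the vector $p_s=(v'(y)+s,v'(y))$ is a supergradient of $V$ at $(0,y)$. At $s=0$, the function $H((0,y),p_s)$ has the value $V(0,y)$ and the derivative $\sqrt y-1/v'(y)<0$. Therefore, $H((0,y),p_s)<V(0,y)$ for small $s>0$, and $V\ne\bar V$. $\blacksquare$

\section{Discussion}
The false solution in Proposition 1 depends only on the sum of the two stocks. It prescribes running down a stock that is already exhausted, and (\ref{HJB}) does not detect this because it is imposed only in the interior.

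Soner's boundary condition excludes such behavior. We always extend a concave nondecreasing function on $\R^n_{++}$ to $\R^n_+$ by
\[V_i(k)=\lim_{h\downarrow0}V_i(k+h\one)\in[-\infty,\infty[.\]
We call a concave increasing viscosity solution a {\bf constrained solution} if
\begin{equation}\label{BC}
H_i(k,p)\ge\LL_iV(k)\quad\mbox{for all }i\in S,\ k\in\R^n_+,\ p\in\partial V_i(k)\cap\R^n_{++}.
\end{equation}

The second cause of nonuniqueness is a bubble: a solution may attach value to capital that is never consumed. Let $\hat k(t,k)$ be the {\bf pure accumulation path}, that is, the capital path from $k\gg0$ with $c\equiv0$. Define
\begin{equation}\label{R}
r=\lim_{T\to\infty}\frac1T\log\max_iE_i|\hat k(T,k)|.
\end{equation}
Under the assumptions of the next section, this limit exists and does not depend on $k$ (Lemma 1). We will see that concave bubbles are possible exactly when $r\ge\rho$.

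For $a\in\R^N$, let $\Lambda(a)$ be the Perron root of $Q+\diag(a)$, that is, its eigenvalue with the largest real part. If $N=1$, then $\Lambda(a)=a$. Lemma 1 also shows that
\begin{equation}\label{RB}
r\le\max\{0,\Lambda(b)\}\quad\mbox{if }k_2\gg0\mbox{ and }f_i(k_2)\le b_ik_2\mbox{ for all }i.
\end{equation}
When $n=1$, put
\[r_0=\lim_{k\downarrow0}\Lambda\big((f_i(k)/k)_{i\in S}\big),\qquad r_\infty=\lim_{k\to\infty}\Lambda\big((f_i(k)/k)_{i\in S}\big).\]
These are monotone limits in $[-\infty,\infty]$, and $r=\max\{0,r_\infty\}$.\footnote{Spectral conditions on Markov returns are familiar in discrete-time savings problems. See Ma et al. (2020).}

\section{Results on Existence and Uniqueness}
We use three standing assumptions.

\head{Assumption R} $\rho>0$.

\head{Assumption U} The function $u:\R^n_+\to\R\cup\{-\infty\}$ is continuous, concave, and finite on $\R^n_{++}$. If $\partial u(c)\ne\emptyset$ and $0\ne d\ge0$, then $u(c+d)>u(c)$. Moreover, $u(s\one)/s\to0$ as $s\to\infty$.\footnote{The form of the monotonicity requirement admits Cobb-Douglas functions, which are constant on the boundary. The last requirement cannot simply be dropped: Proposition 1 of Hosoya (2022) shows that the value function may violate the HJB equation if $u$ is linear.}

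\head{Assumption F} Each $f_i:\R^n_+\to\R^n$ is continuous, and $f_i(0)=0$. Each component $f_i^l$ is concave, and nondecreasing in $k^m$ for $m\ne l$. There is $k_0\gg0$ such that $f_i(k_0)\gg0$ for all $i$.

\gap
The next assumption is used only to obtain differentiability.

\head{Assumption I} The function $u$ is differentiable on $\R^n_{++}$, and $\partial u(c)=\emptyset$ at every boundary point $c$.

\gap
The hypotheses of Theorems 2 and 3 of Hosoya (2022) imply all four assumptions with $n=N=1$, and also $r_\infty<\rho<r_0$.

\head{Theorem 1} Under Assumptions R, U, and F, the following holds.
\begin{enumerate}[1)]
\item If $\bar V$ is finite, then it is a constrained solution, and it lies below every concave viscosity solution and every classical solution. If $\bar V$ is not finite, then there is no solution of either kind.
\item If $r<\rho$, then $\bar V$ is finite and is the only constrained solution.
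\item If $r\ge\rho$ and $\bar V$ is finite, then there is a continuum of constrained solutions.
\item Under Assumption I, every concave increasing viscosity solution is a classical solution.
\end{enumerate}

We next consider the existence of an optimal plan.

\head{Theorem 2} Suppose that Assumptions R, U, and F hold, and that either
\begin{enumerate}[a)]
\item $r<\rho$, or
\item $n=1$, $r>\rho$, $\lim_{k\to\infty}f_i(k)/k>-\infty$ for all $i$, and $\bar V$ is finite.
\end{enumerate}
Then, there is an optimal plan from every $(k,i)$ with $k\gg0$. Moreover, whether or not a) or b) holds, if $\bar V$ is finite and Assumption I holds, then every optimal plan satisfies
\begin{equation}\label{FB}
\nabla u(c(t))=\nabla\bar V_{z(t)}(k(t))\quad\mbox{almost everywhere on }\{k(t)\gg0\}.
\end{equation}

We now remove the boundary condition. Consider the following requirements on the technology.
\begin{enumerate}[(B1)]
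\item For each $i$ and each boundary point $k\ne0$ of $\R^n_+$, some component $f_i^l$ has no supergradient at $k$. Equivalently, $(f_i^l(k+h\one)-f_i^l(k))/h\to\infty$ as $h\downarrow0$.
\item There are $k_1\gg0$ and $a\in\R^N$ such that $f_i(k_1)\ge a_ik_1$ for all $i$, and $\Lambda(a)>\rho$.
\end{enumerate}
If $n=1$, then (B1) is empty and (B2) means that $r_0>\rho$. If $N=1$, then (B2) means that $f(k_1)\gg\rho k_1$, which is the productivity condition of turnpike theory (McKenzie, 1986).

\head{Theorem 3} Under Assumptions R, U, and F, the following holds.
\begin{enumerate}[1)]
\item Suppose that (B1) and (B2) hold. Then, every concave increasing viscosity solution to (\ref{HJB}) satisfies (\ref{BC}). Hence, $\bar V$ is the unique concave increasing viscosity solution if and only if $r<\rho$.
\item Suppose that $n=1$. Then, $\bar V$ is the unique concave increasing viscosity solution if and only if
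\[r_\infty<\rho<r_0.\]
\end{enumerate}
Under Assumption I, `viscosity' can be replaced by `classical' in both statements.

\gap
For example, let
\[f_i^l(k)=A_i^l\prod_m(k^m)^{\alpha_{lm}}-\delta_lk^l,\qquad A_i^l,\alpha_{lm}>0,\quad\sum_m\alpha_{lm}<1,\quad\delta_l\ge0.\]
Then, (B1) holds, (B2) holds with a small multiple of $\one$, and (\ref{RB}) with large multiples of $\one$ gives $r=0$. Thus, for every $\rho>0$, every $Q$, and every $u$ satisfying Assumptions U and I, the HJB system has exactly one concave increasing classical solution. It is the value function, and an optimal plan exists. Proposition 1 shows that (B1) cannot be omitted from Theorem 3, and 2) shows that (B2) cannot be omitted.

The Perron root cannot be replaced by an average over states. Let $n=1$, $N=2$, $\rho=q_{12}=q_{21}=1$, $u(c)=\log c$, $f_1(k)=\sqrt k+2k$, and $f_2(k)=\sqrt k-k$. The average technology $\sqrt k+k/2$ satisfies (ii), and $\bar V$ is finite by (\ref{AP}) and Jensen's inequality. However, $r_\infty=(\sqrt{13}-1)/2>\rho$, and thus there is a continuum of concave increasing classical solutions.

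Theorem 2 omits the case $r=\rho$. In the deterministic one-sector model, this case can be decided.

\head{Theorem 4} Suppose that $n=N=1$, that Assumptions R, U, F and condition (i) hold, and that $r\ge\rho$. Define $D=(u')^{-1}$,
\[\phi(k)=\exp\left(\int_1^k\frac{\rho\,dx}{f(x)}\right),\qquad Y=\left\{y>0\ \left|\ \int_1^\infty\frac{D(y\phi'(x))}{x^2}dx<\infty\right.\right\}.\]
Then, $\bar V$ is a classical solution to (\ref{HJB}) if and only if $Y\ne\emptyset$. In this case, an optimal plan exists for every $k>0$ if $Y$ is open, and for no $k>0$ otherwise.

\head{Proposition 2} There is a model with $n=N=1$ satisfying Assumptions R, U, F and condition (i), in which $\bar V$ is a classical solution to (\ref{HJB}) but no optimal plan exists.\footnote{Kramkov and Schachermayer (1999, 2003) found a similar failure in financial markets when the dual value is finite only for large multipliers.}

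\head{Proof} Let $\rho=1$, $f(k)=3k/2$ for $k\le e^2$, and $f(k)=k+k/\log k$ for $k\ge e^2$. This function is concave, and $r=1$. The function $D(p)=\sum_{m\ge3}p^{2-m}/m!$ is a decreasing bijection of $\R_{++}$, and $D(p)\sim p^2e^{1/p}$ as $p\downarrow0$. Put $u(c)=\int_1^cD^{-1}(x)dx$. For some $A>0$ and all $k\ge e^2$,
\[\phi(k)=\frac{Ak}{1+\log k},\qquad\frac{A}{\phi'(k)}=\log k+2+\frac1{\log k}.\]
Hence, $D(y\phi'(k))$ is of the exact order $k^{1/(Ay)}(\log k)^{-2}$, and $Y=[1/A,\infty[$. The claim follows from Theorem 4. $\blacksquare$

\section{Conclusion}
We studied when concavity and monotonicity identify the value function among the solutions to the HJB equation in a growth model with many goods and Markov shocks. Together with the state-constraint condition, they do so exactly when $r<\rho$. Under (B1) and (B2), that condition is redundant. With one good, our conditions are necessary and sufficient.

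Some questions are not settled here. For $n\ge2$, we do not claim that (B1) and (B2) are necessary in each individual model. We have not decided the existence of an optimal plan when $n\ge2$ and $r\ge\rho$, or in the remaining one-sector stochastic cases outside Theorem 2, such as $r=\rho$. Shocks driven by a diffusion process are also outside our model.

\appendix
\section{Preliminary}
Throughout the appendix, $C$ denotes a positive constant that may change from line to line.

\subsection{Concave Functions and Viscosity Solutions}
We use the following facts from Rockafellar (1970, Theorems 7.5, 10.9, 23.3, 25.5, and 25.6). Let $G$ be concave and upper semi-continuous on $\R^n_+$, and finite on $\R^n_{++}$. Call $d$ an {\bf inward direction} at $k$ if $k+hd\gg0$ for small $h>0$.
\begin{itemize}
\item If $d$ is inward, then $G(k+hd)\to G(k)$ as $h\downarrow0$. If also $G(k)$ is finite, then the difference quotient increases, as $h\downarrow0$, to a limit $G'(k;d)$. This limit is finite if and only if $\partial G(k)\ne\emptyset$.
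\item At an interior point, $\partial G$ is the convex hull of the limits of gradients at nearby points of differentiability. If it is always a singleton, then $G$ is continuously differentiable on $\R^n_{++}$.
\item A pointwise bounded sequence of concave functions on $\R^n_{++}$ has a subsequence that converges locally uniformly.
\end{itemize}
The extension defined in Section 3 is concave, nondecreasing, and upper semi-continuous.

By Assumption U, $u$ is nondecreasing and all its supergradients are strictly positive. The function $u^*$ is convex, lower semi-continuous, and nonincreasing, and it is infinite outside $\R^n_+$. On $\R^n_{++}$, it is finite and continuous, and the supremum defining it is attained. Moreover, $\inf_pu^*(p)=u(0)$.

The usual definition of a viscosity solution requires $H_i\ge\LL_iV$ for test functions touching $V_i$ from above, and $H_i\le\LL_iV$ for those touching from below. For concave $V$, the former is the inequality at all supergradients, and the latter is the inequality at all points of differentiability. Because $H_i$ is lower semi-continuous, and convex in $p$, the second fact above extends the latter inequality to all supergradients. This gives the definition in Section 2.

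\subsection{The Perron Root}
By the Perron-Frobenius theorem (Seneta, 1981, Ch.2), $\Lambda(a)$ is real and has strictly positive left and right eigenvectors. It is continuous and nondecreasing in $a$, and $\Lambda(a)\ge a_i-q_i$. If $(Q+\diag(a))\pi\le\rho\pi$ for some $\pi\gg0$, then $\Lambda(a)\le\rho$. The matrix $e^{-\Lambda(a)T}e^{T(Q+\diag(a))}$ converges to a strictly positive matrix as $T\to\infty$. We also use the Feynman-Kac formula
\begin{equation}\label{FK}
E_i\left[e^{\int_0^Ta_{z(t)}dt}1_{\{z(T)=j\}}\right]=\big(e^{T(Q+\diag(a))}\big)_{ij}.
\end{equation}

\subsection{Operations on Plans}
By concavity, $\one\cdot f_i(k)\le C(1+|k|)$. Gronwall's inequality shows that every plan satisfies
\begin{equation}\label{AP}
|k(t)|+\int_s^t|c(\tau)|d\tau\le(1+|k(s)|)e^{C(t-s)}\qquad(s\le t).
\end{equation}
On each box $[0,K]^n$, the map $k\mapsto f_i(k)+\delta k$ is nondecreasing if $\delta$ is large. Indeed, the right derivative of $f_i^l$ in $k^l$ is at least $f_i^l(k+e_l)-f_i^l(k)$, where $e_l$ is the $l$-th unit vector, and this is bounded on the box.

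We use two operations. To {\bf mix} plans, take a convex combination of their capital paths and define consumption by the accumulation equation. By concavity, this consumption is at least the same combination of the original consumptions. To {\bf lift} a plan from $k\ge0$ to $k+d$, where $d\ge0$, replace $k(t)$ by $k(t)+e^{-\delta t}(1-t)^+d$. Here, $\delta\ge0$ is chosen for a box containing $k(t)+d$ for $t\le1$; by (\ref{AP}), the box does not depend on the plan. Consumption then rises by at least $e^{-\delta}d$ on $[0,1]$, and is unchanged afterwards.

For $\theta\in]0,1]$, the constant path $\theta k_0$ has consumption at least $\theta f_{z(t)}(k_0)$. Lifting it, we obtain from every $k\gg0$ a {\bf safe plan}, that is, a plan such that $k(t),c(t)\ge\varepsilon\one$ for some $\varepsilon>0$. In particular, $\bar V>-\infty$.

Let $V$ be a concave viscosity solution and $p_i(k)$ a Borel selection of $\partial V_i(k)$, or let $V$ be a classical solution and $p_i=\nabla V_i$. Along an absolutely continuous interior path, $\frac{d}{dt}V_i(k(t))=p_i(k(t))\cdot\dot k(t)$ almost everywhere.\footnote{In the concave case, compare the left and right difference quotients at a time when both $k(t)$ and $V_i(k(t))$ are differentiable.} Consider a plan with $k(t)\ge\varepsilon\one$, and put $p(t)=p_{z(t)}(k(t))$. By (\ref{AP}), Dynkin's formula applies, and gives
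\begin{equation}\label{DY}
V_i(k)=E_i\int_0^Te^{-\rho t}[u^*(p(t))+p(t)\cdot c(t)]dt+e^{-\rho T}E_iV_{z(T)}(k(T)).
\end{equation}

\subsection{The Pure Accumulation Path}
We need the classical comparison principle for cooperative systems. Suppose that $x(t)\ge0$, $y(t)\gg0$, $\dot x\le f_z(x)$, $\dot y\ge f_z(y)$, and $x(0)\le y(0)$. Then, $x(t)\le y(t)$. Indeed, when $x^l>y^l$,
\[\dot x^l-\dot y^l\le f_z^l(\max\{x,y\})-f_z^l(y)\le C|(x-y)^+|\]
on bounded time intervals, because $f_i$ is locally Lipschitz on $\R^n_{++}$. Gronwall's inequality gives the claim.

It follows that $\hat k(t,k)\ge\theta k_0$ if $k\ge\theta k_0$ and $\theta\in]0,1]$. With (\ref{AP}), this shows that $\hat k$ is defined for all $t\ge0$. It also follows that every plan satisfies $k(t)\le\hat k(t,k)$, that $\hat k(t,k)$ is nondecreasing and concave in $k$, and that $\hat k(t,sk)\le s\hat k(t,k)$ for $s\ge1$.

\head{Lemma 1} The limit (\ref{R}) exists, is nonnegative, and does not depend on $k$. Moreover, $\max_iE_i|\hat k(t,k_0)|\ge C^{-1}e^{rt}$, and for each $r'>r$,
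\begin{equation}\label{GR}
E_i|\hat k(t,k)|\le C(1+|k|)e^{r't}\qquad(t\ge0,\ k\gg0).
\end{equation}
The bound (\ref{RB}) holds, and $r=\max\{0,r_\infty\}$ if $n=1$.

\head{Proof of Lemma 1} Let $s(t)=\max_l\hat k^l(t,k_0)/k_0^l\ge1$ and $M(t)=\max_iE_is(t)$. Because $\hat k(t,k_0)\le s(t)k_0$, the Markov property and the above scaling inequality give $M(t+t')\le M(t)M(t')$. Since $M$ is locally bounded, $t^{-1}\log M(t)$ converges to its infimum. If $s\ge1$ and $k\le sk_0$, then $\hat k(t,k)\le s\hat k(t,k_0)$, and the same holds with $k$ and $k_0$ exchanged. This proves the claims up to (\ref{GR}).

Under the hypothesis of (\ref{RB}), $f_i(xk_2)\le(b_ix+C)k_2$ for all $x\ge0$. Let $\dot x=b_zx+C$ with $x(0)k_2\ge k_0$. By comparison, $\hat k(t,k_0)\le x(t)k_2$. If $\xi\gg0$ is a right eigenvector for $\Lambda(b)$, then $m(t)=E_i[\xi_{z(t)}x(t)]$ satisfies $\dot m\le\Lambda(b)m+C$. This proves (\ref{RB}).

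Let $n=1$. By (\ref{RB}), $r\le\max\{0,r_\infty\}$. Put $b_i=\inf_{K>0}f_i(K)/K\ge-\infty$. Then, $\hat k(T,1)\ge e^{\int_0^Tb_zdt}$. The largest row sum of a nonnegative matrix is at least its spectral radius, and thus, by (\ref{FK}) and dominated convergence,
\[\max_iE_ie^{\int_0^Tb_zdt}=\lim_{K\to\infty}\max_iE_ie^{\int_0^T(f_z(K)/K)dt}\ge e^{r_\infty T}.\]
Hence, $r\ge r_\infty$. $\blacksquare$

\section{Proof of Theorem 1}
\subsection{Preparation}
We construct false solutions from {\bf auxiliary problems}. In these problems, the instantaneous payoff is $u_{z(t)}(c(t))+g(k(t))$. Each $u_i$ satisfies Assumption U, and $g$ is bounded, continuous, concave, and nondecreasing on $\R^n_+$. We also allow $f_i(0)\ge0$, which does not affect (\ref{AP}), mixing, or lifting. In the next lemma, $H_i(k,p)=p\cdot f_i(k)+u_i^*(p)+g(k)$.

\head{Lemma 2} If the value function $V$ of an auxiliary problem is finite, then it is a constrained solution for this $H$. Moreover, let $k\gg0$ and $0\ne d\in[0,1]^n$, and let $L_0$ satisfy $V_i(k+h\one)-V_i(k)\le L_0h$ for $h\ge0$. Then, $V_i(k+d)-V_i(k)$ has a positive lower bound that depends on $g$ only through $L_0$.

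\head{Proof of Lemma 2} Mixing shows that $V$ is concave, and lifting shows that it is nondecreasing. Lifting also shows that the extension of $V_i$ bounds the payoff of any admissible plan from a boundary point. Put $\rho_i=\rho+q_i$ and $w_i=g+\sum_{j\ne i}q_{ij}V_j$.

\gap\noindent{\bf Step 1: strict monotonicity.} Fix $\delta$ that serves for all lifts from $k$ by vectors in $[0,1]^n$. By (\ref{AP}), there is $K$ such that, for every plan from $k$, $|c(t)|\le K$ on at least half of $[0,1]$. Put $L=4e^\rho(e^\delta L_0+1)$.

We claim that there is $\eta\in]0,e^{-\delta}]$ such that, if $|c|\le K$ and $u_j(c)>-\infty$, then
\[u_j(c+\eta\one)-u_j(c)\ge L\eta\quad\mbox{or}\quad u_j(c+e^{-\delta}d)-u_j(c)\ge\eta.\]
Otherwise, both fail for a fixed $j$ along sequences $\eta_\nu\to0$ and $c_\nu\to c$. The first failure bounds the supergradients of $u_j$ at $c_\nu+\eta_\nu\one$ by $L$, and thus $\partial u_j(c)\ne\emptyset$. The second gives $u_j(c+e^{-\delta}d)\le u_j(c)$, contrary to Assumption U.

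Take a plan with a finite payoff $J$. One of the two inequalities holds for $(z(t),c(t))$ on a subset of $\{t\le1\}$ of product measure at least $1/4$. If it is the first, then lifting by $e^\delta\eta\one$ gains at least $L_0e^\delta\eta+\eta$, and thus $J\le V_i(k)-\eta$. Hence, for almost optimal plans it is the second, and lifting by $d$ gives $V_i(k+d)-V_i(k)\ge e^{-\rho}\eta/4$. In particular, all supergradients at interior points are strictly positive.

\gap\noindent{\bf Step 2: $H_i\le\LL_iV$ in the interior.} Let $V_i$ be differentiable at $k\gg0$, and take $c\gg0$ and a small $\varepsilon>0$. Let $\dot x=f_i(x)-c$ and $x(0)=k$. If $t$ is small, then $x(s)\ge k-\varepsilon\one\gg0$ on $[0,t]$.

Follow this path until time $t$ or the first jump. After a jump to $j$ at time $s\le t$, use a fixed $\varepsilon$-optimal plan from $(k-\varepsilon\one,j)$, lifted to $x(s)$. If there is no jump, use an almost optimal plan from $(x(t),i)$. This gives
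\[V_i(k)\ge\int_0^te^{-\rho_is}[u_i(c)+w_i(k-\varepsilon\one)-q_i\varepsilon]ds+e^{-\rho_it}V_i(x(t)).\]
Differentiate at $t=0$, let $\varepsilon\to0$, and take the supremum over $c$. We obtain $H_i(k,\nabla V_i(k))\le\LL_iV(k)$. By subsection A.1, this extends to all supergradients at interior points.

\gap\noindent{\bf Step 3: proof of (\ref{BC}).} Let $\bar k\ge0$ and $0\ll p\in\partial V_i(\bar k)$. Put
\[\ell(x)=V_i(\bar k)+p\cdot(x-\bar k),\qquad F(x)=p\cdot f_i(x)+w_i(x)-\rho_i\ell(x).\]
The function $F$ is upper semi-continuous. Suppose that (\ref{BC}) fails, that is, $F(\bar k)+u_i^*(p)<0$. Choose $\varepsilon>0$ such that $p-\varepsilon\one\gg0$ and
\[F(x)+u_i^*(p-\varepsilon\one)\le-\varepsilon\qquad\mbox{if }|x-\bar k|\le3\varepsilon.\]
Take $k\gg0$ with $|k-\bar k|\le\varepsilon$, and a plan from $(k,i)$ with a finite payoff $J$. Before the first jump, it is a deterministic pair $(x(s),\gamma(s))$. Conditioning on the first jump, we have, for $t\le1$,
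\begin{align*}
J&\le\int_0^te^{-\rho_is}[u_i(\gamma)+w_i(x)]ds+e^{-\rho_it}\ell(x(t))\\
&\le\ell(k)+\int_0^te^{-\rho_is}[F(x)+u_i^*(p-\varepsilon\one)-\varepsilon|\gamma|]ds.
\end{align*}
By (\ref{AP}), $x(s)$ stays in a fixed compact set. Let $t$ be so small that $t|f_i|\le\varepsilon$ on this set. If $\int_0^t|\gamma|ds\le\varepsilon$, then $|x(s)-\bar k|\le3\varepsilon$, and the last integral is at most $-\varepsilon te^{-\rho_i}$. Otherwise, it is at most $Ct-\varepsilon^2e^{-\rho_i}$.

Fixing a small $t$, we obtain $V_i(k)\le\ell(k)-\eta'$, where $\eta'>0$ does not depend on $k$. Taking $k=\bar k+h\one$ and letting $h\downarrow0$ gives a contradiction. Thus, (\ref{BC}) holds, and with Steps 1 and 2 it gives equality in the interior. $\blacksquare$

\subsection{Proof of 1) and 4)}
If $\bar V$ is finite, then it is a constrained solution by Lemma 2. Let $V$ be a concave viscosity solution or a classical solution. Because $u^*=\infty$ outside $\R^n_+$, $V$ is nondecreasing.

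Take an admissible plan with $J>-\infty$, and mix it with a safe plan of payoff $J_0$, giving the latter the weight $\theta\in]0,1[$. The mixed plan $(k_\theta,c_\theta)$ is safe, and thus $u(c_\theta)$ and $V_z(k_\theta)$ are bounded from below. Letting $T\to\infty$ in (\ref{DY}), we obtain
\begin{equation}\label{GAP}
V_i(k)\ge(1-\theta)J+\theta J_0+E_i\int_0^\infty e^{-\rho t}[u^*(p_\theta)+p_\theta\cdot c_\theta-u(c_\theta)]dt,
\end{equation}
where $p_\theta=p_z(k_\theta)$ and the integrand is nonnegative. Letting $\theta\to0$ gives $V\ge\bar V$. Since $\bar V>-\infty$, this proves 1).

For 4), suppose that $p,p'\in\partial V_i(k)$ and $k\gg0$. Then, $u^*$ is affine on the segment $[p,p']\subset\R^n_{++}$. Hence, a maximizer $c$ in the definition of $u^*((p+p')/2)$ is a maximizer for both $p$ and $p'$, that is, $p,p'\in\partial u(c)$. By Assumption I, $p=p'$. $\blacksquare$

\subsection{Proof of 2)}
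Fix $r<r'<\rho'<\rho$. We have $u^+(c)\le C(1+|c|)$. Applying (\ref{AP}) on unit intervals and using (\ref{GR}), we see that every plan satisfies
\begin{equation}\label{TAIL0}
E_i\int_T^\infty e^{-\rho t}u^+(c(t))dt\le C(1+|k|)e^{-(\rho-r')T}.
\end{equation}
Therefore, $\bar V$ is finite.

We next construct a barrier at infinity. The function
\[W_i^0(k)=E_i\int_0^\infty e^{-\rho't}(1+|\hat k(t,k)|)dt\]
is concave and nondecreasing, and $1/\rho'\le W^0_i(k)\le C(1+|k|)$. By the Markov property,
\[p\cdot f_i(k)+\sum_jq_{ij}W_j^0(k)+1+|k|=\rho'W_i^0(k)\]
holds for $p=\nabla W_i^0(k)$ at points of differentiability, and hence for all interior supergradients. Put $W_i(k)=AW_i^0(k)+|k|$ with $A$ large. Then, the ratios $s_j=W_j/W_i$ lie in a fixed compact subset of $\R_{++}$, and
\[p\cdot f_i+\sum_jq_{ij}W_j\le\rho'W_i\qquad(p\in\partial W_i).\]
If $\gamma>1$ is close enough to $1$, it follows that
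\begin{equation}\label{BAR}
\LL_i(W^\gamma)-\gamma W_i^{\gamma-1}p\cdot f_i\ge W_i^\gamma\Big[\rho-\gamma\rho'-\sum_jq_{ij}(s_j^\gamma-\gamma s_j)\Big]\ge0.
\end{equation}

Adding a constant to $u$, we may assume that $u(f_i(k_0))\ge0$ for all $i$. Then, $H_i(k_0,p)\ge0$ for all $p$. Let $V$ be a constrained solution, $\varepsilon>0$, $\theta\in]0,1[$, and $Z=\bar V+\varepsilon W^\gamma$. The function
\[\Delta_i(k)=\theta V_i(k)-Z_i(\theta k+(1-\theta)k_0)\]
is upper semi-continuous on $\R^n_+$. It tends to $-\infty$ as $|k|\to\infty$, because $V_i$ grows at most linearly. Let $(k,i)$ be a maximum point, and put $y=\theta k+(1-\theta)k_0\gg0$.

Choose $p_1\in\partial\bar V_i(y)$ and $p_2\in\partial W_i(y)$, and put $p=p_1+\varepsilon\gamma W_i(y)^{\gamma-1}p_2\gg0$. Then,
\[Z_i(y')\le Z_i(y)+p\cdot(y'-y)+o(|y'-y|).\]
By maximality and the concavity of $V_i$, this implies that $p\in\partial V_i(k)$. Now use in turn (\ref{BC}), the concavity of $H_i(\cdot,p)$, and finally (\ref{BAR}) together with $u^*(p)\le u^*(p_1)$:
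\[\theta\LL_iV(k)\le\theta H_i(k,p)\le H_i(y,p)\le\LL_iZ(y).\]
Hence, $(\rho+q_i)\Delta_i(k)\le\sum_{j\ne i}q_{ij}\Delta_j(k)\le q_i\Delta_i(k)$, and the maximum is nonpositive. Letting $\varepsilon\to0$ and $\theta\to1$, we obtain $V\le\bar V$. By 1), $V=\bar V$. $\blacksquare$

\subsection{Proof of 3)}
Fix $\lambda>0$. We construct a constrained solution such that
\begin{equation}\label{NORM}
\sum_iV_i(k_0)=\sum_i\bar V_i(k_0)+\lambda.
\end{equation}
Let $V^{\varepsilon,m}$ be the value function of the auxiliary problem with $u_i=u$ and $g(k)=\varepsilon\min\{|k|,m\}$. It is finite, it is Lipschitz in $\varepsilon\ge0$, and $V^{\varepsilon,m}\ge V^{0,m}=\bar V$.

Mixing the constant plan $k_0$ and the pure accumulation path with equal weights gives
\[V_i^{\varepsilon,m}(k_0)\ge-C+\varepsilon E_i\int_0^\infty e^{-\rho t}\min\{|\hat k(t,k_0)|/2,m\}dt.\]
By Lemma 1 and $r\ge\rho$, the sum of the right-hand sides over $i$ tends to infinity as $m\to\infty$, for each $\varepsilon>0$. By the intermediate value theorem, there are $\varepsilon_\nu\le1/\nu$ and $m_\nu$ such that $V^\nu=V^{\varepsilon_\nu,m_\nu}$ satisfies (\ref{NORM}).

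The numbers $V_i^\nu(k_0)$ are bounded, and $V_i^\nu(k_0/2)\ge\bar V_i(k_0/2)$. By concavity and monotonicity, $\bar V_i(k)\le V_i^\nu(k)\le C(1+|k|)$. Along a subsequence, $V^\nu$ converges locally uniformly on $\R^n_{++}$ to a concave function $V$ that satisfies (\ref{NORM}). By the uniform bound in Lemma 2, $V$ is increasing. Comparing $x_\nu$ with $x+h\one$, we also have
\begin{equation}\label{USC}
\limsup_\nu V_j^\nu(x_\nu)\le V_j(x)\qquad\mbox{if }x_\nu\to x\mbox{ in }\R^n_+.
\end{equation}

Let $k\ge0$ and $0\ll p\in\partial V_i(k)$. Let $x_\nu$ maximize $V_i^\nu(x)-p\cdot x-\|x-k\|^2$ on $\R^n_+$. Testing with $k+h\one$ shows that the lower limit of the maximum values is at least $V_i(k)-p\cdot k$. Thus, $(x_\nu)$ is bounded. Along a subsequence converging to $x$, (\ref{USC}) bounds the upper limit of these values by $V_i(k)-p\cdot k-\|x-k\|^2$. Therefore, $x_\nu\to k$ and $V_i^\nu(x_\nu)\to V_i(k)$.

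Because $p_\nu=p+2(x_\nu-k)\in\partial V_i^\nu(x_\nu)$, Lemma 2 gives, for large $\nu$,
\[H_i(x_\nu,p_\nu)+\varepsilon_\nu\min\{|x_\nu|,m_\nu\}\ge\LL_iV^\nu(x_\nu),\]
with equality if $k\gg0$. In the limit, (\ref{USC}) yields (\ref{BC}), and locally uniform convergence yields equality for $k\gg0$. Hence, $V$ is a constrained solution. $\blacksquare$

\section{Proof of Theorem 2}
\subsection{A Sufficient Condition for Existence}
The next lemma adapts the compactness argument of Kramkov and Schachermayer (1999, 2003). It uses the theorem of Koml\'os (1967): a sequence bounded in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere.

\head{Lemma 3} Fix $k\gg0$ and $i$. An optimal plan exists if
\begin{equation}\label{TAIL}
\lim_{T\to\infty}\ \sup_{\rm plans}E_i\int_T^\infty e^{-\rho t}u^+(c(t))dt=0.
\end{equation}
When $n=1$, (\ref{TAIL}) holds if there is a positive process $m(t)$ such that
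\[\sup_{\rm plans}E_i\int_0^\infty e^{-\rho t}mc\,dt<\infty,\qquad E_i\int_0^\infty e^{-\rho t}u^*(ym)^+dt<\infty\quad\mbox{for all }y>0.\]

\head{Proof of Lemma 3} The last claim follows from $u^+(c)\le u^*(ym)^++ymc$, by letting first $T\to\infty$ and then $y\to0$.

Suppose that (\ref{TAIL}) holds. With (\ref{AP}), it shows that $\bar V_i(k)$ is finite. Take a maximizing sequence of plans. By (\ref{AP}), their consumptions are bounded in $L^1(e^{-Ct}dt\,dP)$ on the progressive $\sigma$-field, for large $C$. Passing to a subsequence, we obtain Ces\`aro means $(k_\nu,c_\nu)$ such that $c_\nu\to c$ almost everywhere. By concavity, $\dot k_\nu\le f_z(k_\nu)-c_\nu$, and the lower limit of the payoffs of $c_\nu$ is at least $\bar V_i(k)$.

For each $\varepsilon>0$, $u^+(c)\le C_\varepsilon+\varepsilon|c|$. Together with (\ref{AP}) and (\ref{TAIL}), this shows that the functions $u^+(c_\nu)$ are uniformly integrable for $e^{-\rho t}dt\,dP$. By Fatou's lemma, the payoff of $c$ is at least $\bar V_i(k)$.

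It remains to find a capital path for $c$. Fix $T$, and choose $\delta$ such that every $f_j(x)+\delta x$ is nondecreasing on a box containing $\hat k(t,k)$ for $t\le T$. The operator
\[\Phi x(t)=e^{-\delta t}k+\int_0^te^{-\delta(t-s)}[f_z(x(s))+\delta x(s)-c(s)]ds\]
preserves order, and $\Phi\hat k\le\hat k$. Let $x_*=\limsup_\nu k_\nu$, taken coordinatewise. Then, $0\le x_*\le\hat k$, and $x_*\le\Phi x_*$ almost surely by Fatou's lemma. Hence, the iterates of $\Phi$ starting from $\hat k$ decrease almost surely to a fixed point $k^*\ge0$.

This is a progressively measurable solution to $\dot k=f_z(k)-c$ on $[0,T]$. It is the largest nonnegative solution on every initial subinterval, and thus the solutions for different $T$ agree. Therefore, $(k^*,c)$ is an optimal plan. $\blacksquare$

\subsection{Proof of Theorem 2}
In case a), (\ref{TAIL}) follows from (\ref{TAIL0}).

Consider case b). Put $b_j=\lim_{x\to\infty}f_j(x)/x\in\R$, so that $\Lambda(b)=r>\rho$. Let $p_j$ be the right derivative of $\bar V_j$, and put $w_j=u^*(p_j)$, which is nondecreasing. Fix $k>0$ and put $\varepsilon=\min\{k,k_0\}/2$. Pure accumulation leaves $[\varepsilon,\infty[$ invariant. On this set, $\bar V$ and $w$ are bounded from below, and $f_j(x)\le Cx$. We verify the conditions of Lemma 3 for $m(t)=p_{z(t)}(\hat k(t,k))$.

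Mix any plan with the pure accumulation path with equal weights. The resulting capital lies in $[\varepsilon,\hat k(t,k)]$, and the consumption is at least $c/2$. Hence, (\ref{DY}) bounds $E_i\int_0^\infty e^{-\rho t}mc\,dt$ uniformly over plans.

Write $(P_tv)_i(x)=e^{-\rho t}E_iv_{z(t)}(\hat k(t,x))$. By (\ref{DY}),
\begin{equation}\label{SG}
\bar V=\int_0^TP_tw\,dt+P_T\bar V,
\end{equation}
and thus $\int_0^\infty P_tw^+dt<\infty$. Fix $y>0$. Since $\Lambda(b)>\rho$, there is $T$ such that all entries of $e^{-\rho T}e^{T(Q+\diag(b))}$ are at least $1/y$. There is also $L$ such that, for $\varepsilon\le x<x'$,
\[\hat k(T,x')\le Lx',\qquad\hat k(T,x')-\hat k(T,x)\ge(x'-x)e^{\int_0^Tb_zdt}.\]
The integral in (\ref{SG}) is nondecreasing in capital. Using (\ref{FK}), we obtain $\bar V_i(x')-\bar V_i(x)\ge(x'-x)p_j(Lx')/y$ for all $i,j$. Letting $x'\downarrow x$ gives $yp_i(x)\ge p_j(Lx)$, and therefore
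\[u^*(yp_i(x))\le\min_jw_j(Lx).\]
Because $E_ie^{\int_0^tb_zdt}\to\infty$ for every $i$, there are $T'$ and $\eta>0$ such that $e^{\int_0^{T'}b_zdt}\ge L$ with probability at least $\eta$, from every initial state. On this event, $\hat k(T',x)\ge Lx$. Hence,
\[u^*(yp_i(x))^+\le\eta^{-1}e^{\rho T'}(P_{T'}w^+)_i(x).\]
By the Markov property, $E_i\int_0^\infty e^{-\rho t}u^*(ym)^+dt\le C\int_{T'}^\infty(P_tw^+)_i(k)dt<\infty$, as required.

Finally, suppose that $\bar V$ is finite and Assumption I holds. Apply (\ref{GAP}) to $V=\bar V$ and an optimal plan. The last term tends to $0$ as $\theta\to0$, while $(k_\theta,c_\theta)\to(k,c)$ almost everywhere. By Fatou's lemma, $c(t)$ maximizes $u(c)-\nabla\bar V_{z(t)}(k(t))\cdot c$ almost everywhere on $\{k(t)\gg0\}$. This is (\ref{FB}). $\blacksquare$

\section{Proof of Theorem 3}
\subsection{Two Lemmas on the Boundary}
Let $V$ be a concave increasing viscosity solution. Call $(i,k,p)$ a {\bf violation} if $0\ll p\in\partial V_i(k)$ and $H_i(k,p)<\LL_iV(k)$. Then, $k$ is a boundary point. Call a violation {\bf minimal} if no violation has fewer zero coordinates. For a set $I$ of coordinates, we write $x=(x^I,x^{-I})$.

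The first lemma shows that, at a minimal violation, the equation is satisfied by a consumption vector that drives all exhausted stocks below zero, in any proportions that we wish.

\head{Lemma 4} Let $(i,\bar k,p_0)$ be a minimal violation, $I=\{l\,|\,\bar k^l=0\}$, and $w\in\R^I_{++}$. Then, there are $p\in\partial V_i(\bar k)$, $c\ge0$, and $\lambda>0$ such that
\[f_i^I(\bar k)-c^I=-\lambda w,\qquad p\cdot(f_i(\bar k)-c)+u(c)=\LL_iV(\bar k).\]

\head{Proof of Lemma 4} Put $\kappa=\LL_iV(\bar k)\in]-\infty,\infty]$, and $p(y)=(y,p_0^{-I})$ for $y\in\R^I$. Define
\[O=\{y\gg0\,|\,H_i(\bar k,p(y))<\kappa\},\qquad\Gamma=\{y\,|\,p(y)\in\partial V_i(\bar k)\}.\]
The set $O$ is open and convex, $\Gamma$ is closed, and both contain $p_0^I$. Because $V_i$ is increasing on $\R^n_{++}$, $0\notin\Gamma$.

We show that $O\cap\Gamma$ is open. Let $y\in O\cap\Gamma$. For $y'$ near $y$, let $k'$ maximize $V_i(x)-p(y')\cdot x-\|x-\bar k\|^2$ on $\R^n_+$. Then,
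\begin{equation}\label{SQ}
p(y')\cdot(k'-\bar k)+\|k'-\bar k\|^2\le V_i(k')-V_i(\bar k)\le p(y)\cdot(k'-\bar k).
\end{equation}
Hence, $k'\to\bar k$ and $V_i(k')\to V_i(\bar k)$ as $y'\to y$. Moreover, $p'=p(y')+2(k'-\bar k)\in\partial V_i(k')$. Since every $V_j$ is upper semi-continuous, $(i,k',p')$ is a violation when $y'$ is close to $y$. The zero coordinates of $k'$ lie in $I$, and thus minimality gives $(k')^I=0$. The two linear terms in (\ref{SQ}) are then equal, which forces $k'=\bar k$ and $y'\in\Gamma$.

Because $O$ is connected, it follows that the closure of $O$ is included in $\Gamma$.

By Assumption F, $f_i^I(\bar k)\ge0$. For $x\ge-f_i^I(\bar k)$, define
\[G(x)=\max_{c^{-I}\ge0}\big\{u(f_i^I(\bar k)+x,c^{-I})+p_0^{-I}\cdot(f_i^{-I}(\bar k)-c^{-I})\big\}.\]
This function is concave, nondecreasing, and finite for $x\gg0$, and
\begin{equation}\label{HG}
H_i(\bar k,p(y))=\sup_x\{G(x)-y\cdot x\}.
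\end{equation}
If $\sup G\le\kappa$, then $tp_0^I\in O$ for all $t\in]0,1]$, and thus $0\in\Gamma$, which is false. Therefore, $\kappa$ is finite, and $G(tw)>\kappa$ for large $t$.

Consider the ratio $(G(tw)-\kappa)/t$ for $t>0$. By (\ref{HG}) with $y=p_0^I$, it is negative for small $t$. Because (\ref{HG}) is finite for all $y\gg0$, its upper limit as $t\to\infty$ is nonpositive. Hence, it attains a positive maximum $\sigma$ at some $\lambda>0$.

The number $\sigma$ is a supergradient of $t\mapsto G(tw)$ at $\lambda$. Since $\lambda w$ is an interior point of the domain of $G$, there is $y\in\partial G(\lambda w)$ such that $y\cdot w=\sigma$, and $y\ge0$. By (\ref{HG}),
\[H_i(\bar k,p(y))=G(\lambda w)-\lambda\sigma=\kappa.\]
By convexity, the segment $[p_0^I,y[$ lies in $O$, and thus $y\in\Gamma$. Take $p=p(y)$, and let $c$ be a consumption vector that attains $G(\lambda w)$. $\blacksquare$

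\gap
The second lemma shows that such an exit is compatible with concavity only if marginal products are low.

\head{Lemma 5} Let $\bar k$ be a boundary point, $d$ an inward direction, and $p\in\partial V_i(\bar k)$. Suppose that $c\ge0$ and $\lambda\ge0$ satisfy
\[f_i(\bar k)-c=-\lambda d,\qquad\LL_iV(\bar k)\le-\lambda p\cdot d+u(c).\]
Then, $f_i'(\bar k;d)$ is finite, and $\partial V_j(\bar k)\ne\emptyset$ whenever $q_{ij}>0$. Moreover, there is $p'\gg0$ such that $p'\cdot d=V_i'(\bar k;d)$ and
\begin{equation}\label{DIR}
p'\cdot f_i'(\bar k;d)+\sum_{j\ne i}q_{ij}V_j'(\bar k;d)\le(\rho+q_i)V_i'(\bar k;d).
\end{equation}

\head{Proof of Lemma 5} The hypothesis implies that $u(c)$ and $\LL_iV(\bar k)$ are finite. Hence, $V_j(\bar k)$ is finite whenever $q_{ij}>0$. Put $x_h=\bar k+hd$ and choose $p_h\in\partial V_i(x_h)$. By concavity, $p_h\cdot d\le p\cdot d$, and $p_h\cdot d\to V_i'(\bar k;d)$ as $h\downarrow0$.

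Choose $\varepsilon>0$ such that $d-\varepsilon\one$ is inward. Because $V_i$ has finite derivatives in both directions,
\[\varepsilon h|p_h|\le V_i(x_h)-V_i(x_h-\varepsilon h\one)\le Ch.\]
Thus, $p_h\to p'$ along a sequence $h\downarrow0$. The equation at $x_h$ and the lower semi-continuity of $H_i$ give
\[H_i(\bar k,p')\le\LL_iV(\bar k)\le-\lambda p'\cdot d+u(c)=p'\cdot(f_i(\bar k)-c)+u(c).\]
Therefore, $p'\in\partial u(c)$, and $p'\gg0$ by Assumption U.

The equation at $x_h$ also gives
\[\LL_iV(x_h)\ge p_h\cdot(f_i(x_h)-c)+u(c)\ge p_h\cdot(f_i(x_h)-f_i(\bar k))+\LL_iV(\bar k),\]
that is,
\[p_h\cdot\frac{f_i(x_h)-f_i(\bar k)}h+\sum_{j\ne i}q_{ij}\frac{V_j(x_h)-V_j(\bar k)}h\le(\rho+q_i)\frac{V_i(x_h)-V_i(\bar k)}h.\]
All quotients increase as $h\downarrow0$, the right-hand side is bounded, and $p_h\to p'\gg0$. Hence, all the limits are finite and (\ref{DIR}) holds. $\blacksquare$

\subsection{Proof of 1)}
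Suppose that there is a violation, and choose a minimal one $(i,\bar k,p_0)$. For $c$ in Lemma 4, the direction $d=c-f_i(\bar k)$ is inward. By Lemma 5, $f_i'(\bar k;d)$ is finite, and thus (B1) implies that $\bar k=0$. Consequently, every violation occurs at the origin, and is minimal.

Let $S'=\{j\,|\,\partial V_j(0)\ne\emptyset\}$, which contains $i$. For $j\in S'$, put $\pi_j=V_j'(0;k_1)\in]0,\infty[$. We claim that Lemma 5 applies to each $j\in S'$ with $\bar k=0$ and $d=k_1$. If there is a violation in state $j$, then this follows from Lemma 4 with $w=k_1$. Otherwise, take $p\in\partial V_j(0)$. For $s>0$, the vector $p+s\one$ is a strictly positive supergradient at $0$, and thus $\LL_jV(0)\le u^*(p+s\one)$. Letting $s\to\infty$ gives $\LL_jV(0)\le u(0)$, and we can take $c=0$ and $\lambda=0$.

By Lemma 5 and irreducibility, $S'=S$. Since $f_j'(0;k_1)\ge f_j(k_1)\ge a_jk_1$, (\ref{DIR}) gives
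\[(Q+\diag(a))\pi\le\rho\pi.\]
Hence, $\Lambda(a)\le\rho$, which contradicts (B2). Therefore, (\ref{BC}) holds, and the remaining claim follows from Theorem 1. $\blacksquare$

\subsection{Proof of 2)}
If $r_0>\rho$, then the claim follows from 1) and $r=\max\{0,r_\infty\}$. Suppose that $r_0\le\rho$. We construct a continuum of solutions by allowing the planner to buy capital with utility.

The numbers $a_i=\lim_{k\downarrow0}f_i(k)/k$ are finite by subsection A.2, and $\Lambda(a)=r_0$. Let $\xi\gg0$ be a corresponding right eigenvector, and put $\pi=s\xi$ for $s>0$. Then,
\begin{equation}\label{LIN}
\pi_if_i(k)+\sum_jq_{ij}\pi_jk\le\rho\pi_ik\qquad(k\ge0).
\end{equation}
Let $c_i$ maximize $u(c)-\pi_ic$. Consider the auxiliary problem with the technology $f_i+1$, $g=0$, and
\[u_i(c)=\begin{cases}u(c-1)&\mbox{if }c\ge c_i+1,\\ u(c_i)+\pi_i(c-1-c_i)&\mbox{if }0\le c\le c_i+1.\end{cases}\]
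Let $V$ be its value function. For $0<p\le\pi_i$, we have $u_i^*(p)=u^*(p)-p$, and thus its Hamiltonian coincides with the original one.

Put $\alpha_i=E_i\int_0^\infty e^{-\rho t}u^*(\pi_{z(t)})dt$. The plan $k\equiv0$, $c\equiv1$ has the payoff $\alpha_i$, and lifting gives $V_i\ge\alpha_i$. On the other hand, $u_i(c)\le u^*(\pi_i)+\pi_i(c-1)$. Dynkin's formula for $\pi_{z(t)}k(t)$ and (\ref{LIN}) give $E_i\int_0^Te^{-\rho t}\pi_z(c-1)dt\le\pi_ik$. Therefore,
\[\alpha_i\le V_i(k)\le\alpha_i+\pi_ik.\]
By Lemma 2, $V$ is a concave increasing viscosity solution to the auxiliary equation. By the last display, its supergradients at $k>0$ are at most $\pi_i$. Hence, it is a viscosity solution to (\ref{HJB}).

Finally, $\LL_iV(0)=u^*(s\xi_i)$, and $u^*$ is strictly decreasing near $0$. Thus, different small values of $s$ give different solutions. The last sentence of Theorem 3 follows from 4) of Theorem 1. $\blacksquare$

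\section{Proof of Theorem 4}
Let $f'$ denote the right derivative. Since $r\ge\rho$, we have $f'\ge\rho$, and $\rho x\le f(x)\le Cx$ away from the origin. Put $\psi=\phi'=\rho\phi/f$. Along any pure accumulation path,
\[\phi(\hat k(t,k))=e^{\rho t}\phi(k),\qquad\frac{d}{dt}\log\psi(\hat k)=\rho-f'(\hat k)\le0.\]
Thus, $\psi$ is nonincreasing. The set $Y$ is empty or an interval unbounded from above. By Theorem 1, $\bar V$ is a classical solution if and only if it is finite.

\subsection{Finiteness of the Value Function}
Define
\begin{align*}
A(y,k)&=\int_0^\infty e^{-\rho t}u^*(y\psi(\hat k))dt=\phi(k)\int_k^\infty\frac{u^*(y\psi)}{\phi f}dx,\\
B(y,k)&=\int_0^\infty e^{-\rho t}\psi(\hat k)D(y\psi(\hat k))dt=\rho\phi(k)\int_k^\infty\frac{D(y\psi)}{f^2}dx.
\end{align*}
Then, $y\in Y$ if and only if $B(y,k)<\infty$. Since $(u^*)'=-D$, the time derivative of $u^*(y\psi(\hat k))$ lies between $0$ and $C\psi(\hat k)D(y\psi(\hat k))$. By Fubini's theorem, $y\in Y$ implies that $A(y,k)<\infty$. Conversely,
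\[u^*(y\psi)\ge u^*(y'\psi)+(y'-y)\psi D(y'\psi),\]
and thus $A(y,k)<\infty$ implies that $]y,\infty[\subset Y$.

For a plan with positive capital, $\frac{d}{dt}[e^{-\rho t}\phi(k(t))]=-e^{-\rho t}\psi(k(t))c(t)$. Mixing an arbitrary plan with the pure accumulation path, and letting the weight of the latter tend to $0$, we obtain
\begin{equation}\label{BUD}
\int_0^\infty e^{-\rho t}\psi(\hat k(t,k))c(t)dt\le\phi(k).
\end{equation}
Therefore, $\bar V(k)\le y\phi(k)+A(y,k)$. If $y\in Y$, then $\bar V$ is finite and $\limsup_{k\to\infty}\bar V/\phi\le y$.

Conversely, suppose that $\bar V$ is finite. Put $p=\bar V'$ and $w=u^*(p)$, which is nondecreasing. By (\ref{DY}),
\[\bar V(k)=\int_0^Te^{-\rho t}w(\hat k(t,k))dt+\phi(k)\frac{\bar V(\hat k(T,k))}{\phi(\hat k(T,k))}.\]
Both $w$ and $\bar V$ are bounded from below along the path. Hence, the limit $\lambda=\lim_{k\to\infty}\bar V/\phi$ exists in $[0,\infty[$, the integral converges, and $\bar V-\lambda\phi$ is nondecreasing. Since $p/\psi=(\rho\bar V-w)/(\rho\phi)$, we have
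\begin{equation}\label{LAM}
p\ge\lambda\psi,\qquad\lim_{k\to\infty}p(k)/\psi(k)=\lambda.
\end{equation}
If $y>\lambda$, then $u^*(y\psi)\le w$ for large capital, and thus $A(y,k)<\infty$. We conclude that $Y\ne\emptyset$ and $\lambda=\inf Y$.

\subsection{Existence of an Optimal Plan}
If $\lambda=0$, then $Y=\R_{++}$ is open. In this case, Lemma 3 applies with $m=\psi(\hat k)$, by (\ref{BUD}).

Suppose that $\lambda>0$. Then, $f'>\rho$ everywhere, because otherwise $\psi$ would be eventually constant and $Y=\R_{++}$. Put $\gamma=D(p)$ and $s=f-\gamma$. Using the consumption $\gamma(x)$ in (\ref{HJB}) at both $x$ and $x'$, we obtain
\[\rho(\bar V(x')-\bar V(x))\ge p(x')(f(x')-f(x))+(p(x')-p(x))s(x).\]
If $s(x)\le0$, then letting $x'\downarrow x$ gives $\rho\ge f'(x)$, which is false. Hence, $s>0$. Taking $x'<x$, we then see that $p$ is locally Lipschitz and
\begin{equation}\label{EU}
sp'\ge(\rho-f')p\quad\mbox{almost everywhere}.
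\end{equation}

Because $s$ is continuous and $0<s\le f$, the equation $\dot k=s(k)$ has a unique solution $k^*(t)$ from $k$, which is defined for all $t\ge0$ and increases to infinity. By (\ref{FB}), this is the only candidate for an optimal path. By (\ref{DY}), its payoff is $\bar V(k)-\lambda\beta$, where
\[\beta=\lim_{t\to\infty}e^{-\rho t}\phi(k^*(t))=\phi(k)\exp\left(-\rho\int_k^\infty\frac{\gamma}{fs}dx\right).\]
Thus, an optimal plan exists if and only if $\beta=0$. Moreover, $\beta>0$ if and only if
\begin{equation}\label{INT}
\int_1^\infty\gamma(x)x^{-2}dx<\infty.
\end{equation}
Indeed, one direction follows from $s\le f$. For the other, (\ref{INT}) and the monotonicity of $\gamma$ give $\gamma(x)/x\to0$, so that $s/f\to1$.

It remains to show that (\ref{INT}) is equivalent to $\lambda\in Y$. If $\lambda\in Y$, then (\ref{INT}) holds, because $\gamma\le D(\lambda\psi)$ by (\ref{LAM}).

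Conversely, suppose that $\beta>0$. For large $t$, define the pure accumulation path $\tilde k(t)=\phi^{-1}(\beta e^{\rho t})$. Then, $\tilde k\le k^*$ and $\int_{\tilde k}^{k^*}dx/f\to0$, and thus $k^*\le2\tilde k$ eventually. By (\ref{EU}),
\[\frac{d}{dt}\log\frac{p(k^*)}{\psi(\tilde k)}\ge f'(\tilde k)-f'(k^*)\ge0.\]
By (\ref{LAM}) and $\psi(\tilde k)\ge\psi(k^*)$, the limit of $p(k^*)/\psi(\tilde k)$ is at most $\lambda$. Hence, $p(2x)\le\lambda\psi(x)$ for large $x$, that is, $D(\lambda\psi(x))\le\gamma(2x)$. By (\ref{INT}), $\lambda\in Y$.

Therefore, an optimal plan exists if and only if $\inf Y\notin Y$, for every $k>0$. $\blacksquare$

\section*{References}
\begin{description}
\item{[1]} Akao, K., Ishii, H., Kamihigashi, T., Nishimura, K., 2019. Existence of an Optimal Path in a Continuous-Time Nonconcave Ramsey Model. RIEEM Discussion Paper 1905, Waseda University.

\item{[2]} Alvarez, O., Lasry, J.-M., Lions, P.-L., 1997. Convex Viscosity Solutions and State Constraints. J. Math. Pures Appl. 76, 265-288.

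\item{[3]} Calvia, A., Gozzi, F., Leocata, M., Papayiannis, G. I., Xepapadeas, A., Yannacopoulos, A. N., 2023. An Optimal Control Problem with State Constraints in a Spatio-Temporal Economic Growth Model on Networks. arXiv:2304.11568.

\item{[4]} Goebel, R., 2005. Duality and Uniqueness of Convex Solutions to Stationary Hamilton-Jacobi Equations. Trans. Am. Math. Soc. 357, 2187-2203.

\item{[5]} Hosoya, Y., 2022. On the Fragility of the Basis on the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. arXiv:2203.10595.

\item{[6]} Hosoya, Y., 2023. On the Basis of the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. Physica D 446, 133684.

\item{[7]} Hosoya, Y., 2024. The Hamilton-Jacobi-Bellman Equation in Economic Dynamics with a Non-Smooth Fiscal Policy. arXiv:2405.16643.

\item{[8]} Huang, Y.-J., Khalili, S., 2018. Optimal Consumption in the Stochastic Ramsey Problem without Boundedness Constraints. arXiv:1805.07532.

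\item{[9]} Koml\'os, J., 1967. A Generalization of a Problem of Steinhaus. Acta Math. Acad. Sci. Hungar. 18, 217-229.

\item{[10]} Kramkov, D., Schachermayer, W., 1999. The Asymptotic Elasticity of Utility Functions and Optimal Investment in Incomplete Markets. Ann. Appl. Probab. 9, 904-950.

\item{[11]} Kramkov, D., Schachermayer, W., 2003. Necessary and Sufficient Conditions in the Problem of Optimal Investment in Incomplete Markets. Ann. Appl. Probab. 13, 1504-1516.

\item{[12]} Ma, Q., Stachurski, J., Toda, A. A., 2020. The Income Fluctuation Problem and the Evolution of Wealth. J. Econ. Theory 187, 105003.

\item{[13]} McKenzie, L. W., 1986. Optimal Economic Growth, Turnpike Theorems and Comparative Dynamics. In: Handbook of Mathematical Economics, Vol. III. North Holland, Amsterdam.

\item{[14]} Rockafellar, R. T., 1970. Convex Analysis. Princeton University Press, Princeton.

\item{[15]} Seneta, E., 1981. Non-negative Matrices and Markov Chains, 2nd ed. Springer, New York.

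\item{[16]} Soner, H. M., 1986a. Optimal Control with State-Space Constraint I. SIAM J. Control Optim. 24, 552-561.

\item{[17]} Soner, H. M., 1986b. Optimal Control with State-Space Constraint II. SIAM J. Control Optim. 24, 1110-1122.
\end{description}

\end{document}
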